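# The defocusing NLS equation with nonzero background outside the sound cone: expansion to all orders and sharp decay thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the long-time expansion of the defocusing NLS equation with nonzero background, uniformly for $|x|\ge(2+\delta)t$. The data may be large and need only approach the background in $L^2(\langle x\rangle^{2s}dx)$ for some $s>1/2$. There is no assumption on the solitons, which may be infinite in number. The number of terms grows with $s$, and the remainder is $O(t^{-1/4-s/2}+t^{1/6-s})$. The expansion contains a new acoustic phase. It shows that the two-term formula of Wang and Fan, with error $O(t^{-3/4})$, holds for all data of weight $s$ exactly when $s\ge5/4$.

## 1. Introduction

Consider
$$iq_t+q_{xx}-2(|q|^2-1)q=0,\qquad q(x,0)=q_0(x)\to q_\pm\quad(x\to\pm\infty),\tag{1}$$
where $q_+=1$ and $|q_-|=1$.

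### 1.1 Previous results

The best results I know of in the solitonless region $|x|>2t$ give two terms, $q\approx e^{-i\alpha}(1+t^{-1/2}h)$, for bounded $x/t$.

- Vartanian [V] obtained the error $O(t^{-1}\log t)$ for Schwartz perturbations whose reflection coefficient satisfies the non-generic condition $|r(\pm1)|<1$ (see [CJ, §1.1]).
- Wang and Fan [WF1] obtained the error $O(t^{-3/4})$ for all $q_0\in\tanh x+H^{4,4}$, that is, with four derivatives and weight $\langle x\rangle^4$.

The interior of the cone is treated in [CJ], and the Painlevé regions in [WF2]. All these works have finitely many solitons.

For zero background, Deift and Zhou gave a full expansion for Schwartz data [DZ1] and the leading term for $H^{1,1}$ data [DZ2]. The error in the latter was improved to $O(t^{-3/4})$ in [DMM]. Higher-order results under finite decay, again for zero background, are in [LY] and, for small data, in [JS].

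### 1.2 Notation

Put $p(y)=q_0(y)-q_\pm$ for $\pm y>0$, and
$$\mathcal X_s=\{q_0:\ q_0'\in L^2,\ \langle y\rangle^sp\in L^2\},\qquad s>1/2.$$
Thus $\tanh x+H^{4,4}\subset\mathcal X_4$. For $q_0\in\mathcal X_s$, (1) has a unique solution in $q_0+C(\mathbb R;H^1)$, and it depends continuously on $H^1$ perturbations of $q_0$ [G].

Let $\sigma_j$ be the Pauli matrices, and set
$$\lambda=\tfrac12(z+z^{-1}),\qquad k=z-z^{-1},\qquad Q=\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix},\qquad Y_\pm=I+z^{-1}Q_\pm,$$
where $Q_\pm$ is $Q$ with $q=q_\pm$. The Lax pair is
$$\psi_x=i\sigma_3(Q-\lambda)\psi,\qquad \psi_t=-2\lambda\psi_x+\big(i(|q|^2-1)\sigma_3+Q_x\big)\psi.\tag{2}$$
Since $p\in L^1$, for real $z>1$ and $t=0$ there are Jost solutions $\psi^\pm\sim Y_\pm e^{-iky\sigma_3/2}$ as $y\to\pm\infty$. Write
$$\psi^-=\psi^+S,\qquad S=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad r=\frac ba,\qquad \nu=-\frac1{2\pi}\log(1-|r|^2).$$

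The phase and the group velocity are
$$\Phi=k(x-2\lambda t),\qquad c(z)=4\lambda-2/\lambda .$$
They satisfy $\Phi'=(1+z^{-2})(x-tc)$ and $c'=(2+\lambda^{-2})(1-z^{-2})$. For $x>2t$, let $z_0>1$ solve $c(z_0)=x/t$, and put
$$\nu_0=\nu(z_0),\qquad \beta=(1+z_0^{-2})c'(z_0),\qquad \theta=\Phi(z_0)-\nu_0\log t,$$
$$\Xi_0=\frac{\nu_0}2\log\beta+\int_{z_0}^\infty\Big(\frac{\nu(w)-\nu_0\mathbf 1_{w<z_0+1}}{w-z_0}-\frac{\nu(w)}{w-1/z_0}\Big)dw,$$
$$A=\frac{r(z_0)\Gamma(1+i\nu_0)}{\sqrt{2\pi\beta}}\,e^{\pi\nu_0/2+i(\theta-2\Xi_0+\pi/4)}.$$
Then $|A|^2=\nu_0/\beta$. Finally, define
$$\alpha_0=2\int_{z_0}^\infty\frac{\nu(w)}w\,dw,\qquad \alpha_1=\int_{x-2t}^{x+2t}\operatorname{Re}\,(q_0(y)-1)\,dy .$$
The phase $\alpha_0$ is the known one. The acoustic phase $\alpha_1$ is new.

### 1.3 New results

**Theorem 1.** Let $s>1/2$ with $s-1/2\notin\mathbb N$, and let $\delta,K>0$. There are $C$ and $t_0$, depending only on $s,\delta,K$, with the following property. If $q_0\in\mathcal X_s$, $\|\langle y\rangle^sp\|_2\le K$, $t\ge t_0$ and $x\ge(2+\delta)t$, then
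$$\Big|q(x,t)-e^{-i\alpha_0-i\alpha_1}\Big(1+\sum_{1\le n<s+1/2}t^{-n/2}h_n\Big)\Big|\le C\big(t^{-1/4-s/2}+t^{1/6-s}\big).\tag{3}$$
Here
$$h_n=\sum_{|l|\le n,\ l\equiv n\ (2)}\ \sum_{j=0}^{n-1}c_{nlj}(x/t)\,e^{il\theta}\log^jt,\qquad |c_{nlj}|\le C.$$
The first term is $h_1=A-z_0^{-2}\bar A$. If $s>3/2$, the second is
$$h_2=\frac{|A|^2}{z_0^2}-\frac{A^2-z_0^{-2}\bar A^2}{z_0^2-1}-\frac{2i\nu_0\nu'(z_0)}{\beta z_0}\log t+i\varrho(x/t),$$
with $\varrho$ real.

The region $x\le-(2+\delta)t$ is covered by applying the theorem to $\bar q_-q(-x,t)$.

For the data of [WF1], (3) gives four correction terms and the remainder $O(t^{-9/4})$. The remainder $O(t^{-3/4})$ is reached already at $s=1$. For Schwartz perturbations, (3) is an expansion to all orders with no genericity condition. The ratio $x/t$ may be unbounded, and the constants involve no derivative of $q_0$.

For $s<3/2$ the theorem covers data with infinitely many solitons. For example, let $q_0$ be real and equal to $1-y^{-\varkappa}$ for large $y$, where $s+\frac12<\varkappa<2$. The square of the Lax operator is equivalent to $\bigoplus_\pm(-\partial^2+q_0^2\pm q_0')$, which has infinitely many eigenvalues below $1$.

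**Corollary 2 (the exact error of the two-term formula).** Let $\mathcal E=q-e^{-i\alpha_0}(1+t^{-1/2}h_1)$, considered for $x\ge(2+\delta)t$.

(a) Let $1/2<s<3/2$. Then $\mathcal E=o(t^{1/2-s})$ for every $q_0\in\mathcal X_s$. There is $q_0\in\bigcap_{s'<s}\mathcal X_{s'}$ with $|\mathcal E|\asymp t^{1/2-s}$ on every ray.

(b) Consequently, $\mathcal E=o(t^{-1/2})$ for all data in $\mathcal X_s$ if and only if $s\ge1$. Likewise, $\mathcal E=O(t^{-3/4})$ for all data in $\mathcal X_s$ if and only if $s\ge5/4$.

(c) If $s>3/2$, then $\mathcal E=O(t^{-1}\log t)$. This is the exact order on every ray with $\nu_0\nu'(z_0)\neq0$.

*Proof.* By Cauchy–Schwarz, $|\alpha_1|\le\int_{\delta t}^\infty|p|=o(t^{1/2-s})$. For $s<3/2$ the right side of (3) is also $o(t^{1/2-s})$.

For the lower bound, take $q_0$ smooth, equal to $q_-$ near $-\infty$ and to $1+y^{-1/2-s}$ near $+\infty$. On each ray, $\alpha_1$ is eventually a positive multiple of $t^{1/2-s}$. Applying (3) with an exponent slightly below $s$ gives (a), and (b) follows.

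For (c), we may assume $s<5/2$. Then $\mathcal E=e^{-i\alpha_0}h_2/t+o(1/t)$. ∎

I do not claim that the remainder in (3) is optimal, and I do not treat the limit $\delta\to0$.

### 1.4 Method

For slowly decaying data we have no control of the scattering data near $z=\pm1$. Near the real axis we therefore replace the Jost solutions by the transfer matrix from $(x-tc(\operatorname{Re}z),0)$ to $(x,t)$. Its $\bar\partial$-derivative is expressed directly by the initial datum. We glue it to the Jost solutions with a partition of unity.

The use of $\bar\partial$-problems follows [DMM], and the parabolic cylinder model goes back to Its [I]. The idea of bypassing spectral singularities with an entire solution of the Lax pair is taken from Bilman and Miller [BM].

## 2. Estimates at time zero

Until §5.3 we assume that $q_0$ is smooth and equals $q_\pm$ for large $\pm y$. Then $q(\cdot,t)-q_0$ is a Schwartz function, by the usual energy estimates. **All implied constants, and the meaning of "$t$ large", depend only on $s,\delta,K$.** The symbol $c_0$ denotes small positive constants.

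Write
$$\gamma=s-\tfrac12,\qquad z=u+iv,\qquad \kappa=\operatorname{Im}k=v(1+|z|^{-2}),\qquad L=6\sqrt t,\qquad \tilde p=|y|^s|p|,$$
$$\mathsf L(w)=\begin{pmatrix}1&0\\ w&1\end{pmatrix},\qquad \mathsf U(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix}.$$
Then $\|\tilde p\|_2\le K$ and $\int_{|y|>R}|p|\lesssim R^{-\gamma}$. Define $1<z_1<z_2<z_3<z_0$ by $c(z_j)=2+j\delta/5$ for $j=1,2,3$.

Let $\Psi(x,t)$ solve (2) with $\Psi(0,0)=I$. It is entire in $\lambda$, has determinant $1$, and satisfies $\sigma_1\overline\Psi\sigma_1=\Psi$ for real $\lambda$. Every solution at time zero is extended to all times by (2).

We use the following classical facts [FT, CJ]. The columns $\psi_1^-$, $\psi_2^+$ and the function $a=\det(\psi_1^-,\psi_2^+)/(1-z^{-2})$ extend analytically to $v>0$, and continuously to $\mathbb R\setminus\{0,\pm1\}$. Put $\psi=(\psi_1^-/a,\psi_2^+)$. For fixed $(x,t)$,
$$M:=\psi(x,t)e^{i\Phi\sigma_3/2}\to I,\qquad zM_{21}\to q(x,t)\qquad(z\to\infty,\ v\ge0).\tag{4}$$

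For $\pm y>0$ put
$$Y_y=Y_\pm,\qquad \mu(y)=\int_y^{\pm\infty}\operatorname{Re}(\bar q_\pm p),\qquad \phi(y)=ky+\frac{4\mu(y)}k .$$
The matrix
$$Y_\pm^{-1}i\sigma_3(Q-Q_\pm)Y_\pm=\frac{i\sigma_3}{1-z^{-2}}\,Y_\pm(Q-Q_\pm)Y_\pm$$
has diagonal part $2ik^{-1}\operatorname{Re}(\bar q_\pm p)\sigma_3$. Hence, if $Y_yf$ is a solution at time zero, then for $y\ne0$ and $|z|\ge1$
$$f'=\big(-\tfrac i2\phi'\sigma_3+V\big)f,\qquad V\text{ off-diagonal},\qquad |V|\lesssim\frac{|p|}{\min(1,|k|)}.\tag{5}$$
Define
$$G(y)=\Psi(x,t)\Psi(y,0)^{-1}Y_ye^{-i\phi(y)\sigma_3/2},\qquad S_R=G(R)^{-1}G(-R).$$
By (5),
$$\partial_yG=-G\,e^{i\phi\sigma_3/2}Ve^{-i\phi\sigma_3/2}.\tag{6}$$

**Lemma 3.**

(a) We have $a\ne0$ for $|z|>1$, $v\ge0$. If $|z|\ge z_1$ and $0\le v\le z_3$, then $|a|\asymp1$ and $|\psi(y,0)e^{iky\sigma_3/2}|\lesssim1$ for all $y$.

(b) We have $\|S\|_{C^\gamma[z_2,\infty)}+\|\nu\|_{L^1(z_2,\infty)}\lesssim1$.

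(c) Let $S^0$ be the Taylor polynomial of $S$ at $z_0$ of degree $\lfloor\gamma\rfloor$. If $|z-z_0|\le c_0$ and $0\le v\lesssim1/L$, then
$$S_L=S^0+O(L^{-\gamma}+|z-z_0|^\gamma),\qquad a=(S_L)_{11}+O(L^{-\gamma}).$$

*Proof.* (a) For $|z|\ge z_1$, the Volterra equations for (5) show that $e^{iky/2}\psi_1^-$ and $e^{-iky/2}\psi_2^+$ are bounded. They also give
$$e^{-ikR/2}\psi_1^-(-R)=Y_-e_1+O(R^{-\gamma}),\qquad e^{-ikR/2}\psi_2^+(R)=Y_+e_2+O(R^{-\gamma}).\tag{7}$$
It remains to bound $a$ from below. For $f=\psi_1^-$, equation (2) gives
$$(|f_1|^2-|f_2|^2)'=2\operatorname{Im}\lambda\,|f|^2\ge0 .$$
Since $|f_2|<|f_1|$ near $-\infty$, this inequality holds everywhere. With $g=\psi_2^+$ and $R$ a large constant, (7) yields
$$|\det(f,g)|\ge|f_1(R)|\big(|g_2(R)|-|g_1(R)|\big)\gtrsim|f(R)|.$$
By Gronwall's inequality, $|f(R)|\gtrsim|f(-R)|\gtrsim1$. The same argument, with constants depending on $z$, gives $a\ne0$ for all $|z|>1$, $v\ge0$.

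(b), (c) For $R\ge1$, on the set $u\ge z_1$, $|v|\lesssim1/R$, equation (6) shows that $S_R$ is analytic and bounded, and that $S_{2R}-S_R=O(R^{-\gamma})$. By Cauchy's estimates,
$$\partial_z^j(S_{2R}-S_R)=O(R^{j-\gamma})\qquad(u\ge z_2).$$
On the real axis $S_R\to S$. Summing over dyadic $R$ gives the $C^\gamma$ bound, because $\gamma\notin\mathbb N$.

Let $n=\lfloor\gamma\rfloor$ and $h=|z-z_0|$, and use the scales $R\in2^{\mathbb Z}L$, $R\ge1$. For $R<L$, the difference between $S_{2R}-S_R$ and its Taylor polynomial is $O(R^{-\gamma}\min\{(Rh)^{n+1},(Rh)^n\})$. For $R\ge L$, the Taylor polynomial itself is $O(R^{-\gamma}(1+Rh)^n)$. These bounds sum to $O(h^\gamma+L^{-\gamma})$. The formula for $a$ follows by evaluating the Wronskian at $y=L$ and using (7).

For the $L^1$ bound, let $z\ge z_2$ be real and $f=e^{iky\sigma_3/2}Y_y^{-1}\psi_1^-$. This vector is bounded and has a jump $O(1/z)$ at $y=0$. Elsewhere,
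$$|f'|\lesssim|p|,\qquad f_2'=-ipe^{-iky}f_1+O(|p|/z).$$
Also $f(-\infty)=e_1$ and $f_2(+\infty)=b$. Put $\hat p_y(k)=\int_y^\infty pe^{-iky'}dy'$. Integration by parts gives
$$|b|\lesssim z^{-1}+|\hat p_{-\infty}(k)|+\int|p(y)||\hat p_y(k)|\,dy .$$
By Plancherel and Minkowski, $\|b\|_{L^2(z_2,\infty)}\lesssim1$. Finally, $2\pi\nu=\log(1+|b|^2)$. ∎

The next lemma remains valid close to $z=\pm1$.

**Lemma 4.** Let $|z|\ge1$, $R\ge1$, $\kappa R\gtrsim1$ and $0<m\lesssim\min(1,|k|)$. Suppose that $R^{-2s}/(m^2\kappa)$ is small enough. Then there is a unique matrix solution $\psi^R$ such that
$$\psi^R(y,0)=Y_yP(y)e^{-i\phi(y)\sigma_3/2}\quad(y\ge R),\qquad P(+\infty)=I,\qquad P_{21}(R)=0 .$$
It is analytic in $z$, its second column is $\psi_2^+$, and $\det P=1$. For $y\ge R$,
$$|P(y)-I|\lesssim m^{-1}|y|^{-s}\big(\tilde p*e^{-\kappa|\cdot|/4}\big)(y)+m^{-2}\kappa^{-1}|y|^{-2s}.\tag{8}$$
Likewise, there is a solution $\psi^{-R}$ with $P(-\infty)=I$ and $P_{12}(-R)=0$. Its first column is $\psi_1^-$, and (8) holds for $y\le-R$.

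*Proof.* We solve
$$P_{21}(y)=\int_R^ye^{i(\phi(y)-\phi(y'))}V_{21}P_{11}\,dy',\qquad P_{11}(y)=1-\int_y^\infty V_{12}P_{21}\,dy',$$
$$P_{12}(y)=-\int_y^\infty e^{i(\phi(y')-\phi(y))}V_{12}P_{22}\,dy',\qquad P_{22}(y)=1-\int_y^\infty V_{21}P_{12}\,dy'.$$
By Cauchy–Schwarz and the smallness assumption,
$$\Big|\frac{4(\mu(y)-\mu(y'))}k\Big|\le Cm^{-1}R^{-s}|y-y'|^{1/2}\le\frac\kappa2|y-y'|+1 .$$
So both exponential kernels are $O(e^{-\kappa|y-y'|/2})$.

Put $w=m^{-1}(|p|\mathbf 1_{[R,\infty)})*e^{-\kappa|\cdot|/2}$. For $y,y'\ge R$ we have $(y/y')^s\lesssim e^{\kappa|y-y'|/4}$, so $w$ is bounded by the first term in (8). By Cauchy–Schwarz and Young's inequality, $m^{-1}\int_y^\infty|p|w$ is bounded by the second term.

The equations for $P_{11}$ and $P_{22}$, obtained by substitution, are therefore contractions in $L^\infty$. This gives existence, analyticity and (8).

The decaying column is determined by its asymptotics. The other column is determined up to a multiple of it, and $P_{21}(R)=0$ fixes that multiple because $P_{22}(R)\ne0$. The left half-line is treated in the same way. ∎

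Comparing columns and determinants, we can write
$$\psi=\psi^R\,\mathsf L(r_R)=\psi^{-R}a^{-\sigma_3}\,\mathsf U(-r_{-R}).\tag{9}$$
Evaluation at $y=\pm R$ gives $|r_{\pm R}|\lesssim e^{\kappa R}$ whenever $|z|\ge z_1$ and $v\le z_3$.

## 3. The construction away from the stationary point

### 3.1 Geometry and error terms

We work in $\Omega^+=\{|z|\ge1,\ v\ge0\}$. Put
$$m(u)=\min\{1,\max(|u|-1,t^{-1/3})\},\qquad \ell(u)=(t\,m(u))^{-1/2}.$$
Then $t^{-1/2}\le\ell\le t^{-1/3}$ and $|\ell'|\lesssim1$. The *strip* is the part $v\le2\ell(u)$ of $\Omega^+$, and the *exterior* is the part $v\ge\ell(u)$. Their intersection is the *layer*. We have $|k|\gtrsim m(u)$ in the exterior, and also wherever $|u|\ge1+t^{-1/3}$.

Let $\hat c$ be the odd function equal to $2$ on $(0,1+t^{-1/3}]$, equal to $c$ on $[1+2t^{-1/3},\infty)$, and affine in between. Put
$$y(u)=\operatorname{sgn}(z_0-u)\max\{|x-t\hat c(u)|,L\}.$$
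On the strip, $|y(u)-x+tc(u)|\lesssim1/\ell$. Since $c'\le3$, we have $y(u)=\pm L$ for $0<|u-z_0|\le2t^{-1/2}$.

For a function $W$, define
$$\|W\|_*=\sup_{z\in\mathbb C}\iint\frac{|W(w)|}{|z-w|}\,dA(w).$$
Call $W$ *negligible* if it is locally bounded and
$$\|W\|_{L^1}\lesssim\varepsilon_t:=t^{-1/4-s/2}+t^{1/6-s},\qquad \|W\|_*\lesssim t^{-\gamma/2}.$$

**Lemma 5.** With $y,m,\ell$ evaluated at $u$, let
$$\omega_1=\frac{|p(y)|}{m\ell}\mathbf 1_{y'\ne0},\qquad \omega_2=\frac{(\tilde p*e^{-c_0\ell|\cdot|})(y)}{m|y|^s},\qquad \omega_3=\frac1{m^2\ell|y|^{2s}},\qquad \omega_4=t^{-\gamma/2}e^{-c_0|y|/\sqrt t}.$$
Then $\omega:=\omega_2+\omega_3+\omega_4\lesssim t^{-\gamma/2}$ on the strip. Every $W$ supported in the strip with $|W|\lesssim(\omega_1+\omega)/\ell$ is negligible.

*Proof.* Divide the projection of the strip onto $\mathbb R$ into blocks $B$, each with parameters $(m,d)$:

- edge blocks $\{|u|\le z_2,\ m\le m(u)<2m\}$, with $m=2^jt^{-1/3}$ and $d=t$;
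- bulk blocks $\{|u|>z_2,\ d\le|y(u)|<2d\}$, with $m=1$ and $d=2^jL$.

On each block, $m(u)\asymp m$, $|y(u)|\gtrsim d$ and $|B|\lesssim md/t$. Apart from at most two intervals of length $O(\ell)$ on which $y$ is constant, $|y'|\asymp\ell^{-2}$. Moreover, $y$ is monotone for each sign of $u$.

We claim that
$$\|\omega_j\|_{L^2(B)}\lesssim m^{-1}d^{-s},\qquad j=1,\dots,4.\tag{10}$$
For $\omega_1$, change variables from $u$ to $y$. For $\omega_2$, do the same, using that the convolution has $L^2$ norm $O(\ell^{-1})$. On the intervals of constancy, use that its supremum is $O(\ell^{-1/2})$. For $\omega_3$, the norm is $O(m^{-1}d^{1/2-2s})$. For $\omega_4$, use $\omega_4\lesssim t^{1/2}d^{-1-\gamma}$. This proves (10).

By Cauchy–Schwarz,
$$\|W\|_{L^1}\lesssim\sum_B|B|^{1/2}m^{-1}d^{-s}\lesssim\sum_mm^{-1/2}t^{-s}+\sum_dt^{-1/2}d^{-\gamma}\lesssim\varepsilon_t .$$
Integrating $|z-w|^{-1}$ vertically across the strip gives $O(\log(1+C\ell/|\operatorname{Re}(z-w)|))$. This has $L^2(B)$ norm $O(\ell^{1/2})$. Hence
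$$\|W\|_*\lesssim\sum_B\ell^{-1/2}m^{-1}d^{-s}\lesssim\sum_mt^{1/4-s}m^{-3/4}+\sum_dt^{1/4}d^{-s}\lesssim t^{-\gamma/2}.$$
The summand $\ell^{-1/2}m^{-1}d^{-s}$ also bounds $\omega_2$ and $\omega_3^{1/2}$ on $B$. ∎

**Gluing.** Suppose that $\bar\partial X_j=X_jW_j$ for $j=1,2$, and that $X_2=X_1J$ with $|J-I|\le\frac12$ on an overlap. For a Lipschitz cutoff $0\le\chi\le1$, the function $X=(1-\chi)X_1+\chi X_2$ equals $X_1(I+\chi(J-I))$. Differentiating the first expression gives
$$\bar\partial X=XW,\qquad |W|\lesssim|W_1|+|W_2|+|\nabla\chi||J-I|.\tag{11}$$
The $X_j$ need not be invertible. Gluing preserves the real-linear boundary conditions
$$X=\sigma_1\overline X\sigma_1\quad\text{on }\mathbb R,\qquad \sigma_1\overline X=zX\quad\text{on }|z|=1.\tag{12}$$

### 3.2 The scalar factor

Let $T=T_\nu T_\mu$, where
$$T_\nu=\exp\Big(i\int_{z_0}^\infty\nu(w)\Big(\frac1{w-z}-\frac1{w-1/z}\Big)dw\Big),$$
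$$T_\mu=\exp\Big(-\frac i2\mu(x-2t)\frac{z+1}{z-1}+\frac i2\mu(x+2t)\frac{z-1}{z+1}\Big).$$
The functions $T_\nu^{\pm1}$ are bounded, since $\log|T_\nu|$ is a difference of Poisson integrals of a bounded function. Also $T_\mu=1+O(t^{-\gamma})$ for $|z|\ge z_1$.

The function $T$ is real on the unit circle. On the real axis, $|T|=1$ for $u<z_0$ and $|aT|=1$ for $u>z_0$. Its limit $T_\infty$ as $z\to i\infty$ satisfies
$$T_\infty^2=e^{-i\alpha_0-i\alpha_1}.$$
Put
$$\Lambda=(e^{i\Phi/2}/T)^{\sigma_3},\qquad \Delta=e^{-i\phi(y(u))\sigma_3/2}\Lambda .$$

**Lemma 6.** In the strip, $\operatorname{Im}(\Phi-ky(u))$ and $\Delta^{\pm1}$ are bounded. Moreover, $\Delta$ is analytic near $z=\pm1$.

*Proof.* A direct computation gives
$$\operatorname{Im}\Phi=\kappa\big(x-t\,c(|z|)\,u/|z|\big).\tag{13}$$
Now $c(|z|)/|z|=2(w^2+1)/(w^2+w)$ with $w=u^2+v^2$. So $c(|z|)u/|z|=c(u)+O(v^2)$ in the strip, and $|\operatorname{Im}(\Phi-ky(u))|\lesssim1+t\ell^3\lesssim1$.

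The remaining factor $e^{-2i\mu(y)/k}/T_\mu$ has logarithm
$$-\frac i2\big(\mu(y)-\mu(x-2t)\big)\frac{z+1}{z-1}+\frac i2\big(\mu(y)-\mu(x+2t)\big)\frac{z-1}{z+1}.$$
This is bounded for $|u|\ge z_2$. For $0<\pm u\le z_2$,
$$|\mu(y(u))-\mu(x\mp2t)|\lesssim t^{-s}|y(u)-x\pm2t|^{1/2}\lesssim t^{-\gamma}|z\mp1|,$$
and the left side vanishes near $u=\pm1$. ∎

### 3.3 The pieces

In the strip, define
$$X_+=G(y(u))\Lambda\quad(u<z_0),\qquad X_-=G(y(u))a^{-\sigma_3}\Lambda\quad(u>z_0).$$
By Lemma 6, $X_+$ is regular at $\pm1$. By (6),
$$\bar\partial X_+=-\tfrac12y'(u)\,X_+\Delta^{-1}V\Delta .$$
The same holds for $X_-$, with $\Delta a^{-\sigma_3}$ in place of $\Delta$. Thus $\bar\partial X_\pm=X_\pm O(\omega_1/\ell)$.

Fix $R=\delta t/5$. Lemma 4 applies with this $R$ throughout the exterior, since there $m^2\kappa\ge1/t$ and $t^{1-2s}\to0$. Let $\chi(|z|)$ be a smooth cutoff equal to $0$ for $|z|\le z_1$ and to $1$ for $|z|\ge z_2$. In the exterior, define
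$$X_\uparrow=\psi^R(x,t)\,\mathsf L(\chi r_R)\,\Lambda .$$
This equals $MT^{-\sigma_3}$ for $|z|\ge z_2$. It has no poles, whatever the discrete spectrum is.

For $z_1\le|z|\le z_3$, (13) gives $\operatorname{Im}\Phi\ge2\kappa R$. Hence $|r_Re^{i\Phi}|\lesssim e^{-\kappa R}\le e^{-c_0\sqrt t}$ there. So $\bar\partial X_\uparrow=X_\uparrow W$ with $W$ negligible.

All three pieces satisfy (12). On $\mathbb R$, this follows from the symmetry of $\Psi$ and $Y_\pm$ and from the stated moduli of $T$ and $aT$. On the unit circle, $\lambda$, $\Lambda$ and $e^{i\phi/2}$ are real, and $\sigma_1\overline{Y_+}=zY_+$. The uniqueness in Lemma 4 then gives $\sigma_1\overline{\psi^R}=z\psi^R$.

We now compare the pieces in the layer, where $\kappa\asymp\ell$. For each solution in Lemma 4,
$$\psi^{\pm R}(x,t)\Lambda=G(y(u))\Lambda\cdot\Delta^{-1}P(y(u))\Delta .$$
We use this with $R=\delta t/5$ if $|u|\le z_2$, where $y(u)\ge2R$. Otherwise we use it with $L$ in place of $R$. By (8), (9) and Lemma 6,
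$$X_\uparrow=\begin{cases}X_+(I+O(\omega)),&|u|\le z_2,\\ X_+(I+O(\omega))\,\mathsf L(r_Le^{i\Phi}T^{-2}),&|u|>z_2,\ u<z_0,\\ X_-(I+O(\omega))\,\mathsf U(-r_{-L}e^{-i\Phi}T^2),&u>z_0.\end{cases}\tag{14}$$
In the first line we used $|\chi r_Re^{i\Phi}|\lesssim e^{-\kappa y(u)/2}\lesssim\omega_4$. In the other two lines, $r_{\pm L}=O(1)$ and the exponentials are $O(e^{-\kappa|y(u)|})$.

Put $\rho=1/\log t$. If $|z-z_0|\ge\rho$, then $|y(u)|\gtrsim t\rho$, so the triangular factors in (14) are $I+O(\omega_4)$. We glue across the layer with a cutoff depending on $v/\ell(u)$. By (11) and Lemma 5, this gives a function $X$ on $\Omega^+\cap\{|z-z_0|\ge\rho\}$ that satisfies (12) and $\bar\partial X=XW$, with $W$ negligible.

## 4. The stationary point

Let $\mathcal D=\{|z-z_0|\le4\rho\}$, and let $\mathcal D^+$ be its upper half. Write
$$\Phi=\Phi(z_0)-\zeta^2/2,\qquad \zeta=\sqrt t\,\varphi(z),\qquad \varphi(z)=\sqrt\beta\,(z_0-z)(1+O(z-z_0)).$$
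The function $\varphi$ is real on $\mathbb R$ and depends on $(x,t)$ only through $x/t$. It is conformal in a disc of fixed radius, uniformly in $x/t$, because $\beta\asymp1$ and $\Phi''/t$ is bounded there. In $\mathcal D^+$ we take $-\pi\le\arg\zeta\le0$.

Write $f^*(z)=\overline{f(\bar z)}$. Let $\hat r$ be the Taylor polynomial of $r$ at $z_0$ of degree $\lfloor\gamma\rfloor$. Put
$$\hat\nu=-\frac1{2\pi}\log(1-\hat r\hat r^*),\qquad \hat r_+=\hat r,\qquad \hat r_-=\hat r^*e^{2\pi\hat\nu},\qquad \mathfrak e=t^{-\gamma/2}+|z-z_0|^\gamma .$$

**Lemma 7.** There is a function $\Xi$, analytic and bounded in a fixed disc about $z_0$, real on $\mathbb R$, and depending on $(x,t)$ only through $x/t$, with the following properties. We have $\Xi(z_0)=\Xi_0$, and $\hat T=\varphi^{-i\hat\nu}e^{i\Xi}$ satisfies $T/\hat T=1+O(\mathfrak e)$ in $\mathcal D^+$. Moreover, in $\mathcal D^+$,
$$S_La^{-\sigma_3}=\mathsf L(\hat r_+)\mathsf U(\hat r_-)+O(\mathfrak e)\ \text{ in the strip},\qquad r_{\pm L}=\hat r_\pm+O(\mathfrak e)\ \text{ in the layer}.$$

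*Proof.* Let $\chi$ be a smooth cutoff of small fixed width, equal to $1$ near $z_0$. By Lemma 3(b), $(\nu-\hat\nu)\chi\mathbf 1_{w>z_0}$ is bounded in $C^\gamma(\mathbb R)$. Since $\gamma\notin\mathbb N$, the Plemelj–Privalov theorem shows that its Cauchy integral is $C^\gamma$ in the closed upper half-plane. That integral therefore equals a polynomial in $z$ plus $O(|z-z_0|^\gamma)$. The polynomial is real, because the integral is real for $z<z_0$.

The rest of the integral defining $T_\nu$ is $-\hat\nu(z)\log(z_0-z)$ plus a bounded analytic function that is real on $\mathbb R$. This defines $\Xi$. Letting $z\uparrow z_0$ identifies $\Xi(z_0)$.

On $\mathbb R$ we have $Sa^{-\sigma_3}=\mathsf L(r)\mathsf U(\bar re^{2\pi\nu})$. So the analytic functions $S^0(S^0_{11})^{-\sigma_3}$ and $\mathsf L(\hat r_+)\mathsf U(\hat r_-)$ have the same Taylor polynomial of degree $\lfloor\gamma\rfloor$. Lemma 3(c) gives the first displayed estimate.

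In the layer, $\kappa L\asymp1$, and (8) gives $P(\pm L)=I+O(L^{-\gamma})$. By (9),
$$\mathsf L(r_L)\mathsf U(r_{-L})=(\psi^L)^{-1}\psi^{-L}a^{-\sigma_3}=S_La^{-\sigma_3}+O(L^{-\gamma}).$$
This gives the second estimate. ∎

### 4.1 A model with variable parameters

We use two properties of the parabolic cylinder functions [DLMF, §§12.2, 12.9]:
$$D_\alpha(w)=e^{i\pi\alpha}D_\alpha(-w)+\frac{\sqrt{2\pi}}{\Gamma(-\alpha)}e^{i\pi(\alpha+1)/2}D_{-\alpha-1}(-iw),$$
$$D_\alpha(w)\sim w^\alpha e^{-w^2/4}\Big(1-\frac{\alpha(\alpha-1)}{2w^2}+\cdots\Big).$$
The second is a series in $w^{-2}$. It holds uniformly for bounded $\alpha$ in closed subsectors of $|\arg w|<3\pi/4$.

Put $\eta=(2\pi)^{-1/2}\,\hat r\,\Gamma(1+i\hat\nu)e^{\pi\hat\nu/2-3\pi i/4}$, and
$$\mathbf f_\vartheta=e^{-\vartheta\hat\nu}\begin{pmatrix}D_{-i\hat\nu}(e^{i\vartheta}\zeta)\\ e^{i\vartheta}\eta\,D_{-i\hat\nu-1}(e^{i\vartheta}\zeta)\end{pmatrix},\qquad \mathbf g_\vartheta=e^{\vartheta\hat\nu}\begin{pmatrix}e^{i\vartheta}\eta^*D_{i\hat\nu-1}(e^{i\vartheta}\zeta)\\ D_{i\hat\nu}(e^{i\vartheta}\zeta)\end{pmatrix}.$$
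The matrices
$$\mathcal Z_+=(\mathbf f_{-\pi/4},\mathbf g_{\pi/4}),\qquad \mathcal Z_\uparrow=(\mathbf f_{3\pi/4},\mathbf g_{\pi/4}),\qquad \mathcal Z_-=(\mathbf f_{3\pi/4},\mathbf g_{5\pi/4})$$
are analytic in $\mathcal D$. The reflection formula for $\Gamma$ gives $\eta\eta^*=\hat\nu$. The connection formula, applied to each entry, gives
$$\mathcal Z_\uparrow=\mathcal Z_+\mathsf L(\hat r_+)=\mathcal Z_-\mathsf U(-\hat r_-).\tag{15}$$
With the parameters frozen, these matrices solve
$$\partial_\zeta\mathcal Z=\begin{pmatrix}i\zeta/2&-i\eta^*\\ i\eta&-i\zeta/2\end{pmatrix}\mathcal Z.$$
Their determinants are therefore constant in $\zeta$, and equal $1$ by the asymptotics.

Set
$$\tau=t^{i\hat\nu/2}e^{i\Xi-i\Phi(z_0)/2},\qquad Z_\bullet=\tau^{\sigma_3}\mathcal Z_\bullet\,(e^{i\Phi/2}/\hat T)^{\sigma_3},\qquad \bullet\in\{+,\uparrow,-\}.$$
The choice $\rho=1/\log t$ makes $\tau^{\pm1}$ bounded in $\mathcal D$. We have $e^{i\Phi/2}/\hat T=\zeta^{i\hat\nu}e^{-i\zeta^2/4}/\tau$.

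Fix an integer $N>s+1$. The asymptotic series gives $Z_\bullet=F+O(|\zeta|^{-N-1})$ for $|\zeta|\ge1$, where
$$F=I+\sum_{n=1}^Nt^{-n/2}F_n,\qquad F_n=\varphi^{-n}\tau^{\sigma_3}C_n\tau^{-\sigma_3}.\tag{16}$$
This holds for $Z_+$, $Z_\uparrow$, $Z_-$ when $\arg\zeta$ lies in $[-\frac\pi4,0]$, $[-\frac{3\pi}4,-\frac\pi4]$, $[-\pi,-\frac{3\pi}4]$ respectively.

The $C_n(z)$ are analytic and bounded, and depend on $(x,t)$ only through $x/t$. They are diagonal for even $n$ and off-diagonal for odd $n$. In particular,
$$C_1=\begin{pmatrix}0&\eta^*\\ \eta&0\end{pmatrix},\qquad C_2=\frac{\hat\nu}2I+\frac{i\hat\nu^2}2\sigma_3 .$$

It follows that $Z_\pm$ and their inverses are bounded in the part of the strip in $\mathcal D^+$ where $\pm(z_0-u)>0$.

The first condition in (12) holds for $\mathcal Z_+$, $\tau^{\sigma_3}$ and $F$ at all real points of $\mathcal D$, and for $Z_+$ when $u<z_0$. It holds for $Z_-$ when $u>z_0$, because there $\mathcal Z_-(\zeta)=\sigma_3\mathcal Z_+(|\zeta|)\sigma_3e^{-\pi\hat\nu\sigma_3}$ and $\zeta^{i\hat\nu}=e^{\pi\hat\nu}|\zeta|^{i\hat\nu}$.

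### 4.2 Local gluing

In $\mathcal D^+$ we use the pieces $X_\bullet Z_\bullet^{-1}$ and the analytic central piece
$$X_c=G(L)\mathcal Z_+^{-1}\tau^{-\sigma_3}.$$
In the part of the strip where $|u-z_0|\le2t^{-1/2}$, $\zeta$ is bounded and $y(u)=\pm L$. By (15), on the respective sides of $z_0$,
$$X_+Z_+^{-1}=G(L)\,(\hat T/T)^{\sigma_3}\mathcal Z_+^{-1}\tau^{-\sigma_3},$$
$$X_-Z_-^{-1}=G(L)\,S_La^{-\sigma_3}(\hat T/T)^{\sigma_3}\big[\mathsf L(\hat r_+)\mathsf U(\hat r_-)\big]^{-1}\mathcal Z_+^{-1}\tau^{-\sigma_3}.$$
By Lemma 7, both equal $X_c(I+O(t^{-\gamma/2}))$. We glue them to $X_c$ across $t^{-1/2}\le|u-z_0|\le2t^{-1/2}$. The resulting term in (11) is $O(\omega_4/\ell)$.

In the layer with $u<z_0$, (14) and (15) give
$$X_\uparrow Z_\uparrow^{-1}=X_+(I+O(\omega))\,\mathsf L\big((r_LT^{-2}-\hat r_+\hat T^{-2})e^{i\Phi}\big)Z_+^{-1}.$$
For $u>z_0$ the same holds with $X_-$, $Z_-$ and $\mathsf U((\hat r_-\hat T^2-r_{-L}T^2)e^{-i\Phi})$. By Lemma 7, the triangular entries are
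$$O(\mathfrak e\,e^{-\kappa|y|})=O\big((|y|/t)^\gamma e^{-\kappa|y|}\big)=O(\omega_4).$$
We glue across the layer with the same cutoff as in §3.3. This gives $X^{\rm loc}$ on $\mathcal D^+$, satisfying (12) and $\bar\partial X^{\rm loc}=X^{\rm loc}W$ with $W$ negligible.

For $\rho\le|z-z_0|\le4\rho$, each $Z_\bullet$ equals $F+O((\rho\sqrt t)^{-N-1})$ wherever it is used. For $Z_\uparrow$ in the two side sectors, this follows from (15). There $|\operatorname{Im}\zeta|\gtrsim1$, so the triangular factor differs from $I$ by $O(e^{-|\operatorname{Re}\zeta\operatorname{Im}\zeta|})=O(e^{-c_0\rho\sqrt t})$. Therefore, in this annulus,
$$X^{\rm loc}F=X\big(I+O((\rho\sqrt t)^{-N-1})\big).\tag{17}$$

## 5. Proof of Theorem 1

### 5.1 The integral equation

Let $\chi_0$ be a smooth function of $|z-z_0|/\rho$, equal to $0$ for $|z-z_0|\le\rho$ and to $1$ for $|z-z_0|\ge2\rho$. Put $H=I+\chi_0(F-I)$. Using (17), glue $X^{\rm loc}H$ to $X$ across $3\rho\le|z-z_0|\le4\rho$. Multiply the result on the left by $T_\infty^{\sigma_3}$.

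We extend this function to $\mathbb C\setminus\{0\}$ as follows. Before the multiplication, reflect it by $X(\bar z)=\sigma_1\overline{X(z)}\sigma_1$. Then extend it by $E(1/z)=zE(z)\sigma_1$. By (12), the resulting function $E$ is continuous and locally Lipschitz. On $\Omega=\{|z|\ge1\}$,
$$\bar\partial E=E(W_0+W_1),\qquad W_0=\mathbf 1_{\mathcal D}H^{-1}\bar\partial H,\qquad W_1\text{ negligible}.$$
By (16), $\|W_0\|_{L^1}\lesssim t^{-1/2}$ and $\|W_0\|_*\lesssim t^{-1/2}\log t$.

For fixed $(x,t)$, $E$ is bounded on $\Omega$. In the exterior this follows from (4). In the strip, for large $|z|$,
$$MT^{-\sigma_3}=G(y)\Lambda\cdot\Delta^{-1}\big[Y_y^{-1}\psi(y,0)e^{i\phi\sigma_3/2}\big]\Delta ,$$
and the bracket is bounded with determinant $1$ by Lemma 3(a). Also, (4) gives
$$E\to I,\qquad zE_{21}\to T_\infty^{-2}q(x,t)\qquad(z\to i\infty).$$

Define
$$\mathcal K(z,w)=\frac I{z-w}-\frac{\sigma_1}{zw-1},\qquad \mathcal Cf(z)=\frac1\pi\iint_\Omega f(w)\mathcal K(z,w)\,dA(w).$$
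We have $\mathcal K(1/z,w)=z\mathcal K(z,w)\sigma_1$, and $\bar\partial\mathcal Cf=f$ for $|z|>1$. Since $|zw-1|\ge|\bar z-w|$ for $z,w\in\Omega$,
$$\|\mathcal C(fW)\|_{L^\infty(\Omega)}\lesssim\|f\|_{L^\infty(\Omega)}\|W\|_*.$$

Put $W=W_0+W_1$. The function $E-\mathcal C(EW)$ is analytic off the unit circle and continuous across it, so it is analytic in $\mathbb C\setminus\{0\}$. It is bounded at infinity, tends to $I$ at $i\infty$, and has the inversion symmetry of $E$. By Liouville's theorem it equals $Y_+$. Thus $E=Y_++\mathcal C(EW)$.

The support of $W$ lies in a horizontal strip, so dominated convergence as $z\to i\infty$ gives
$$q(x,t)=e^{-i\alpha_0-i\alpha_1}(E_1)_{21},\qquad E_1=\sigma_1+\frac1\pi\iint_\Omega EW\,(I-\sigma_1/w)\,dA(w).\tag{18}$$

Let $E^0\in L^\infty(\Omega)$ solve $E^0=Y_++\mathcal C(E^0W_0)$, and define $E_1^0$ from $E^0W_0$ as in (18). For large $t$, both integral equations are contractions. Hence $E$ and $E^0$ are $O(1)$ on $\Omega$, and $\|E-E^0\|_\infty\lesssim\|W_1\|_*$. It follows that
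$$|E_1-E_1^0|\lesssim\|W_1\|_{L^1}+\|W_0\|_{L^1}\|W_1\|_*\lesssim\varepsilon_t.\tag{19}$$

### 5.2 The coefficients

The function $\mathcal R=E^0H^{-1}$ is bounded and analytic in the interior of $\mathcal D$, and $E^0W_0=\mathcal R(F-I)\bar\partial\chi_0$. Stokes' theorem gives
$$\mathcal R(z)=Y_+(z)+\frac1{2\pi i}\oint\mathcal R(w)(F(w)-I)\mathcal K(z,w)\,dw,$$
$$E_1^0=\sigma_1+\frac1{2\pi i}\oint\mathcal R(w)(F(w)-I)(I-\sigma_1/w)\,dw .$$
The contours are circles about $z_0$ in $\mathcal D$. The first identity holds for $|z-z_0|<\rho$, and by analytic continuation for all $z$ inside the circle.

Iterate $N$ times, using nested circles whose radii and separations are comparable to $\rho$. This gives
$$(E_1^0)_{21}=1+\sum_{n=1}^Nt^{-n/2}h_n+O\big((\rho\sqrt t)^{-N-1}\big).\tag{20}$$
Here $h_n$ is the $(2,1)$ entry of the sum, over $n_1+\dots+n_j=n$, of
$$\frac1{(2\pi i)^j}\oint\!\cdots\!\oint Y_+(w_1)F_{n_1}(w_1)\mathcal K(w_2,w_1)F_{n_2}(w_2)\cdots F_{n_j}(w_j)\Big(I-\frac{\sigma_1}{w_j}\Big)dw_1\cdots dw_j,$$
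and the radii decrease from $w_1$ to $w_j$.

At fixed $x/t$, the $F_n$ with even $n$ do not depend on $t$. Those with odd $n$ depend on $t$ only through
$$\tau^{\mp2}=e^{\pm i\theta}\,t^{\mp i(\hat\nu-\nu_0)}\,e^{\mp2i\Xi}.$$
Taking residues from the innermost circle outward shows that $h_n$ is a polynomial in $\log t$ and $e^{\pm i\theta}$, of degree bounded in terms of $n$. Only harmonics $e^{il\theta}$ with $|l|\le n$ and $l\equiv n\pmod2$ occur.

Estimating the integrals directly gives $|h_n|\lesssim\rho^{1-n}=\log^{n-1}t$. This holds for all large $t$, even when $\theta$ is treated as an independent real parameter. So the degree in $\log t$ is at most $n-1$, and the coefficients are uniformly bounded.

In particular, the terms of (20) with $n>s+\frac12$ are $O(\varepsilon_t)$, and so is its remainder. Now (18)–(20) give (3).

To compute $h_1$ and $h_2$, write
$$F_1=\frac{\mathbf A(z)}{z-z_0},\qquad \mathbf A=\begin{pmatrix}0&\mathsf A^*\\ \mathsf A&0\end{pmatrix},\qquad \mathsf A=\frac{(z-z_0)\,\eta}{\varphi\,\tau^{2}}.$$
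Then $\mathsf A(z_0)=A$. For any matrix $B$,
$$[Y_+B(I-\sigma_1/z)]_{21}=B_{21}-z^{-2}B_{12}+z^{-1}(B_{11}-B_{22}).$$
This gives $h_1=A-z_0^{-2}\bar A$.

The contribution of $F_2$ to $h_2$ is $\operatorname{Res}_{z_0}i\hat\nu^2/(z\varphi^2)$. It is purely imaginary and depends only on $x/t$. The contribution of the pair $(F_1,F_1)$ is the $(2,1)$ entry, at $z_0$, of
$$-\Big[(Y_+\mathbf A)'+\frac{Y_+\mathbf A\sigma_1}{z_0^2-1}\Big]\mathbf A\,(I-\sigma_1/z_0).$$
This entry equals
$$\frac{|A|^2}{z_0^2}+\frac{2i}{z_0}\operatorname{Im}\big(\bar A\,\mathsf A'(z_0)\big)-\frac{A^2-z_0^{-2}\bar A^2}{z_0^2-1}.$$
Here $\operatorname{Im}(\bar A\mathsf A'(z_0))$ equals $-|A|^2\hat\nu'(z_0)\log t$ plus a real function of $x/t$. For $s>3/2$ we have $\hat\nu'(z_0)=\nu'(z_0)$. This gives the stated formula for $h_2$.

### 5.3 General data

Given $q_0\in\mathcal X_s$, choose smooth $q_0^{(j)}$, equal to $q_\pm$ for large $\pm y$, with $q_0^{(j)}-q_0\to0$ in $H^1$ and in $L^2(\langle y\rangle^{2s}dy)$. Estimate (3) holds for these data with common $C$ and $t_0$.

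By [G], $q^{(j)}(x,t)\to q(x,t)$. Since $p^{(j)}\to p$ in $L^1$, the phases $\alpha_1^{(j)}$ converge to $\alpha_1$, and $S^{(j)}\to S$ uniformly on $[z_2,\infty)$. With the uniform bounds of Lemma 3(b), this gives the convergence of $\alpha_0$, $\theta$, $\Xi_0$ and $A$, and of $\nu'(z_0)$ when $s>3/2$.

For each value of $x/t$, pass to a subsequence along which the finitely many bounded coefficients of the $h_n$ converge. Taking the limit in (3) proves Theorem 1. ∎
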